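# The sampling threshold of the median filter for mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laux and Ullrich proved that the median filter of radius $r$ on $N$ random points of $\mathbb T^d$ converges to level set mean curvature flow when $r\gg N^{-1/(d+2)}\log N$. We determine the true threshold up to logarithmic factors. It is $N^{-1/(d+1)}$ for $d\ge3$ and $N^{-2/7}$ for $d=2$. Above it the filter converges uniformly for all continuous data. Below it the filter freezes.

## 1. Results

Fix $d\ge2$ and $\kappa\in[0,1)$, and let $\mathcal A=\{y\in\mathbb R^d:\kappa\le|y|<1\}$. Let $P\subset\mathbb T^d$ consist of $N$ independent uniform points, or be a Poisson process of intensity $N$. Let $r=r_N\to0$. For $g\in C(\mathbb T^d)$ and $x\in P$, the median filter is
$$u^0(x)=g(x),\qquad u^{k+1}(x)=\operatorname{med}\{u^k(y):y\in P\cap(x+r\mathcal A)\}.$$
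Any value between the lower and upper median may be chosen. An empty stencil leaves the value unchanged. Let $u$ be the viscosity solution, with initial datum $g$, of
$$\partial_tu=c_\kappa\Big(\Delta u-\frac{\nabla u\cdot\nabla^2u\nabla u}{|\nabla u|^2}\Big),\qquad c_\kappa=\frac{1-\kappa^{d+1}}{2(d+1)(1-\kappa^{d-1})}.\tag{1}$$

**Previous work.** Without sampling, convergence to (1) is classical [5]. To my knowledge, the best result for the sampled filter is that of Laux and Ullrich [1]. They prove almost sure uniform convergence for Lipschitz $g$ when $r\gg N^{-1/(d+2)}\log N$. For continuous $g$, their radii depend on its modulus of continuity. They give no lower bound.

Related results concern other models: thresholding with the graph heat semigroup [2], a continuous-time median filter without sampling [3], convergence and pinning on a lattice [4], and pinning and depinning in continuum random media [6, 7, 8].

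**New results.** Put
$$\chi=\max\{d+1,\ 7/2\}.$$

**Theorem 1 (convergence).** Suppose $Nr^{\chi}/\log^6N\to\infty$. Then almost surely, for every $g\in C(\mathbb T^d)$ and every $t_*<\infty$,
$$\max_{kr^2\le t_*}\ \max_{x\in P}|u^k(x)-u(x,kr^2)|\to0.$$

**Theorem 2 (freezing).** Let $\kappa=0$. Suppose that either

- (a) $Nr^{d+1}\to0$, or
- (b) $d=2$ and $Nr^{7/2}\le(\log N)^{-C_*}$, where $C_*$ is a sufficiently large absolute constant.

Then almost surely, for every $g\in C(\mathbb T^d)$,
$$\frac1N\sum_{x\in P}\sup_{k\ge0}|u^k(x)-g(x)|\to0.$$
In case (b), if also $Nr^2\ge N^{1/4}$, then even $\max_{x\in P}\sup_k|u^k(x)-g(x)|\to0$.

Thus, for the ball stencil, the exponent $1/\chi$ is optimal in every dimension. The logarithmic factors are not optimized, and annuli with $\kappa\to1$ are not treated.

Write $n=Nr^d$. The proof in [1] makes the sampling error $r/\sqrt n$ of each step smaller than the motion $r^2$, which requires $n\gg r^{-2}$. Up to logarithms, Theorem 1 needs only $n\gg r^{-1}$ for $d\ge3$ and $n\gg r^{-3/2}$ for $d=2$. We absorb the sampling error into random barriers.

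The planar exponent agrees with Larkin's collective pinning heuristic [12]. In units of $r$, bending an interface by one unit over length $\ell$ costs $1/\ell$ and gains $\sqrt{\ell/n}$ from density fluctuations. These balance at $\ell=n^{1/3}$, that is, at curvature $n^{-2/3}$.

## 2. Conventions

Put $\Lambda=\log N$, and take $N$ large. After dilation by $1/r$, the stencil is $\mathcal A$ and the intensity is $n$.

An event holds *with overwhelming probability* (w.o.p.) if, for every fixed $p$, it fails with probability at most $N^{-p}$ for large $N$. Constants may depend on $p$. We may intersect polynomially many such events and apply Borel–Cantelli. A Poisson sample has exactly $N$ points with probability at least $cN^{-1/2}$, so it suffices to treat Poisson samples.

For the dilated process put $\mu=n^{-1}\sum_{Y\in P}\delta_Y-\mathrm{Leb}$. The identity
$$\mathbb E e^{\theta\mu(f)}=\exp\Big(n\int(e^{\theta f/n}-1-\theta f/n)\Big)\tag{2}$$
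gives Bernstein's inequality: w.o.p.,
$$|\mu(f)|\le C\big(\|f\|_2\sqrt{\Lambda/n}+\|f\|_\infty\Lambda/n\big).\tag{3}$$

We use such estimates uniformly over families with boundedly many real parameters, by a union bound over a net of mesh $N^{-C}$. For indicator functions, rounding the parameters costs $O(\Lambda/n)$. Indeed, w.o.p. the $N^{-2}$-neighbourhood of every sphere of radius at most $1$ contains $O(\Lambda)$ points. In the plane the same holds for every unit segment.

## 3. Random barriers

In Sections 3–4 put $m=d-1$ and $\lambda=(Nr^\chi)^{-1/2}$, so that $\Lambda^3\lambda\to0$. Let $T=2^J\in[1/r,2/r)$. The exponent $\chi$ enters only through
$$1/n\le\lambda^2r,\qquad \sqrt{r/n}\;t^{1/2-m/4}\le C\lambda r\quad(1\le t\le2T).\tag{4}$$

Let $L\in[8r^{-1/2},16r^{-1/2})$ be a power of two, and put $\mathbb L=\mathbb R^m/L\mathbb Z^m$. In this section $P$ is a Poisson process of intensity $n$ on $\mathbb L\times[-L,L]$, with coordinates $(x,z)$.

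Let $\alpha$ be the volume of $\{y\in\mathbb R^m:\kappa\le|y|<1\}$, and let $K$ be convolution with the uniform probability density on this set. For quadratic $q$ we have $Kq-q=c_\kappa\Delta q$. For integers $1\le t\le T$, the kernel $K_t$ of $K^t$ satisfies the standard random walk bounds
$$K_t(x)\le Ct^{-m/2}e^{-c|x|^2/t},\qquad \operatorname{Lip}(K^tF)\le Ct^{-1/2}\|F\|_\infty.\tag{5}$$

**Proposition 3.** Fix $B\ge1$. Let $|v|\le B$, and let $q\in C^2(\mathbb L)$ satisfy $|q|\le B$, $|\nabla q|\le B\sqrt r$ and $|\nabla^2q|\le Br$. W.o.p. there are functions $h_0,\dots,h_{T-1}$ with
$$\|h_k-q-vrk\|_\infty\le C(\Lambda^3\lambda+\sqrt r)$$
and the following property. If $k\ge1$, $(Kq-q)(x)\le vr$ and $h_k(x)\le z\le L-1$, then more than half of the sample points in $(x,z)+\mathcal A$ lie on or above the graph of $h_{k-1}$.

**Proof.** We reveal the sample outside thinner and thinner slabs around the surface, and correct the surface after each stage.

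*Step 1: construction.* Let $2^{\nu(k)}$ be the largest power of two dividing $k$. Define $z_0=0$ and
$$z_k-z_{k-1}=r(v+\delta_1+\delta_22^{\nu(k)}),\qquad \delta_1=C_1(\Lambda^3\lambda+\sqrt r),\quad\delta_2=C_1\Lambda^2\lambda.$$
The constant $C_1$ is chosen last. Since $\delta_1+J\delta_2\to0$, the oscillation of $z_k$ on a dyadic block of $2^i$ integers is at most $(B+1)r2^i$. Steps 2–3 use only this bound, so their constants do not depend on $C_1$.

Fix $k<T$. For $0\le j\le J$ put
$$T_j=2^{-j}T,\qquad a_j=z_{T_j\lfloor k/T_j\rfloor},\qquad \tau_j=2(B+2)rT_j.$$
For a function $h$, let $\sigma[h]$ equal $\frac12$ strictly below its graph and $-\frac12$ elsewhere. Starting from $g_0=q$ and $U_{-1}=0$, define
$$\Sigma_j=\{|z-g_j(x)|\le\tau_j\},\qquad \sigma_j=\sigma[g_j]1_{\Sigma_j^c},\qquad U_j(X)=\alpha^{-1}\mu(\sigma_j1_{X+\mathcal A}),$$
$$\xi_j(x)=U_j(x,g_j(x))-U_{j-1}(x,g_{j-1}(x)),$$
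$$g_{j+1}=g_j+a_{j+1}-a_j+\sum_{0\le t<T_j}K^t\xi_j\qquad(j<J).$$

Call a function $h$ *regular* if
$$|h(x)-h(y)|\le(B+1)\sqrt r\,(\sqrt\ell+\ell)\quad\text{whenever }\ell\ge\max\{r,|x-y|\}.$$
We proceed to stage $j+1$ only if $g_{j+1}$ is regular and $\|g_{j+1}-g_j\|_\infty\le\tau_j/2$. Then $\Sigma_{j+1}\subset\Sigma_j$, and $\sigma_{j+1}-\sigma_j$ is supported in $\Sigma_j\setminus\Sigma_{j+1}$. Otherwise we stop.

If stage $J$ is reached, put $h_k=g_J$. Also put $\sigma_{J+1}=\sigma[h_k]$, $\Sigma_{J+1}=\emptyset$ and $\tau_{J+1}=\tau_J/2$, and define $U_{J+1}$ as above.

*Step 2: noise estimates.* The following hold w.o.p. at every stage reached.

The functions $g_{j+1}$ and $\sigma_{j+1}$ are determined by the points revealed outside $\Sigma_j$. Inductively, given those points, the sample in $\Sigma_j$ is still Poisson. For deterministic $f$, the sequence $\mu(f\sigma_j)$, frozen if we stop, is therefore a martingale whose increments come from disjoint regions.

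Apply (2) conditionally to each increment. The exponents sum to at most $n\int(e^{|\theta f|/n}-1-|\theta f|/n)$. Hence **(3) holds for $\mu(f\sigma_j)$ whenever $f$ is deterministic**. In particular,
$$|U_j(X)|\le C\sqrt{\Lambda/n},\qquad |U_j(X)-U_j(X')|\le C\sqrt{\Lambda(r+|X-X'|)/n}.\tag{6}$$
Applying (3) conditionally to one increment gives
$$\|U_j-U_{j-1}\|_\infty\le C\sqrt{\Lambda\tau_j/n}.\tag{7}$$

We claim that, for $0\le t\le T_j$,
$$\|K^t\xi_j\|_\infty\le C\Lambda\sqrt{\tau_j/n}\,(1+t)^{-m/4}+C\Lambda^2\lambda r\le C\Lambda^2\lambda r\sqrt{\frac{T_j}{1+t}}.\tag{8}$$
The second inequality follows from (4). For $t=0$ the first follows from (6) and (7). For $t\ge1$ write $\xi_j=F+R$, where
$$F=(U_j-U_{j-1})(\cdot,g_j),\qquad R=U_{j-1}(\cdot,g_j)-U_{j-1}(\cdot,g_{j-1}).$$

We have $K^tF(x)=\alpha^{-1}\mu(f(\sigma_j-\sigma_{j-1}))$ with
$$f=\int K_t(x-y)1_{(y,g_j(y))+\mathcal A}\,dy.$$
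This $f$ is known before stage $j$ is revealed. It satisfies $0\le f\le Ct^{-m/2}$ and $\int_{\Sigma_{j-1}}f\le C\tau_j$. Here $\Sigma_{-1}$ is the whole space and $\sigma_{-1}=0$. Conditional use of (3) gives the required bound for $F$.

For $R$ we use chaining. Let $Q\subset\mathbb L$ be a dyadic cube of side $\ell$, and put $\zeta_Q=\sup_{y\in Q}K_t(x-y)$. Let $|z-z'|\le\delta$ with $\delta\ge r$, and consider the deterministic function
$$f=\int_QK_t(x-y)\big(1_{(y,z)+\mathcal A}-1_{(y,z')+\mathcal A}\big)dy.$$
The symmetric difference of the two stencils is covered by at most four sets $D_y$. Each is swept out by moving a hemisphere vertically through distance $\delta$. For two such sets of the same type,
$$|D_y\cap D_{y'}|\le C\delta\min\{1,\delta/|y-y'|\}\,1_{|y-y'|\le2}.$$
Indeed, their vertical sections over a point $x'$ have length at most $\delta$, and meet only if $\big||x'-y|^2-|x'-y'|^2\big|\le2\delta$.

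Integrating over $Q\times Q$, separately for each type, gives
$$\|f\|_2\le C\sqrt\Lambda\,\zeta_Q|Q|\,\delta\,\omega(\ell),\qquad \omega(\ell)=\begin{cases}\ell^{-1/2},&\ell\le1,\\ \ell^{-m/2},&\ell\ge1.\end{cases}$$
Also $\|f\|_\infty\le\zeta_Q|Q|$. Thus, uniformly in the parameters,
$$\Big|\int_QK_t(x-y)\big(U_{j-1}(y,z)-U_{j-1}(y,z')\big)dy\Big|\le C\Lambda\zeta_Q|Q|\Big(\frac{\delta\,\omega(\ell)}{\sqrt n}+\frac1n\Big).\tag{9}$$
For each $\ell\le\sqrt t$, (5) gives $\sum_Q\zeta_Q|Q|\le C$.

Approximate each of $g_j,g_{j-1}$ by its values at the centres of the dyadic cubes of side $\ell$, for $r\le\ell\le\sqrt t$. There are three kinds of contribution to $K^tR(x)$.

- Passing to the finest approximation costs $C\sqrt{\Lambda r/n}$, by regularity and (6).
- Passing between consecutive scales costs $C\Lambda\lambda r$. This follows from (4) and (9) with $\delta=C\sqrt r(\sqrt\ell+\ell)$. There are $O(\Lambda)$ scales.
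- Comparing the two coarsest approximations costs $C\Lambda(\tau_jt^{-m/4}n^{-1/2}+1/n)$, by (9) with $\delta=\tau_j$.

Since $\tau_j\le C$, this proves (8).

*Step 3: the construction does not stop.* By (8),
$$\Big\|\sum_{t<T_j}K^t\xi_j\Big\|_\infty\le C\Lambda^2\lambda rT_j.\tag{10}$$
Thus $\|g_{j+1}-g_j\|_\infty\le\tau_j/2$. Telescoping the terms with $t=0$ gives
$$g_{j+1}=q+a_{j+1}+U_j(\cdot,g_j)+\sum_{i\le j}\ \sum_{1\le t<T_i}K^t\xi_i.$$
By (5) and (8),
$$\operatorname{Lip}(K^t\xi_i)\le Ct^{-1/2}\|K^{\lfloor t/2\rfloor}\xi_i\|_\infty\le C\Lambda^2\lambda r\sqrt{T_i}/t.$$
The double sum therefore has Lipschitz constant at most $C\Lambda^3\lambda\sqrt r=o(\sqrt r)$.

Over a distance $\ell\ge r$, the regular function $g_j$ changes by at most $C\ell$. By (6), $U_j(\cdot,g_j)$ then changes by at most $C\sqrt{\Lambda\ell/n}=o(\sqrt{r\ell})$. Hence $g_{j+1}$ is regular.

*Step 4: consecutive times.* The constructions for $k-1$ and $k$ have the same $\xi_j$ whenever $T_j>2^{\nu(k)}$. For large $C_1$, (10) gives
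$$h_k-h_{k-1}\ge z_k-z_{k-1}-C\Lambda^2\lambda r2^{\nu(k)}\ge(v+\delta_1)r.\tag{11}$$
The bound on $h_k-q-vrk$ also follows from (10) and the definition of $z_k$.

*Step 5: counting votes.* Let $h=h_{k-1}$. Using $(1-K)\sum_{t<T_j}K^t=1-K^{T_j}$ together with (7) and (8), we find
$$Kh-h+U_{J+1}(\cdot,h)=Kq-q+O(\Lambda^3\lambda r).\tag{12}$$
At $X=(x,h(x)+w)$, the normalized vote is
$$\mathcal V=\frac1{\alpha n}\sum_{Y\in P\cap(X+\mathcal A)}\sigma[h](Y)=M(w)+U_{J+1}(X),\qquad M(w)=\frac1\alpha\int_{X+\mathcal A}\sigma[h].$$
The function $M$ is nonincreasing, and
$$M(w)=(Kh-h)(x)-w+O\big((\sqrt r+|w|)^3\big).$$
To see this, treat the balls of radius $1$ and $\kappa$ separately. The vertical section at horizontal offset $y$ contributes $h(x+y)-h(x)-w$, truncated at the half-length of the section. This number is $O(\sqrt r+|w|)$, and truncation occurs on a set of measure $O((\sqrt r+|w|)^2)$.

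Put $w'=w-(Kq-q)(x)$, so that $|w|\le Br+|w'|$. At the points in the proposition, $w'\ge\delta_1r$ by (11). By (4), (6) and (12), there is $c>0$ such that
$$\mathcal V\le-w'/2+C(\Lambda^3\lambda+\sqrt r)r\qquad(0\le w'\le c).$$
This is negative for $w'\ge\delta_1r$ if $C_1$ is large. For $w'>c$, negativity follows from monotonicity of $M$ and $U_{J+1}=o(1)$. ∎

## 4. Proof of Theorem 1

We return to the original torus.

**Lemma 4.** Almost surely the following holds. Let $\varphi$ be smooth near a compact set $\mathcal K$, on which $\nabla\varphi\ne0$ and $\varphi$ is a strict classical supersolution of (1). Let $N$ be large, depending on $\varphi$ and $\mathcal K$. For every orbit of the filter, every $X\in P$ and all $k>k_0\ge0$ with $(X,kr^2)\in\mathcal K$, there are $Y\in P$ and $l$ such that
$$\max\{k_0,k-T\}\le l<k,\qquad |Y-X|\le2\sqrt r,\qquad u^l(Y)\ge u^k(X),$$
and either $l=k_0$ or $\varphi(Y,lr^2)<\varphi(X,kr^2)$.

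**Proof.** Use dilated coordinates $(x,z)$ centred at $X$, with the $z$-axis along $-\nabla\varphi$. Let $H$ be the tangential Hessian of $\varphi$ divided by $|\nabla\varphi|$. Put $b=\partial_t\varphi/|\nabla\varphi|$, so that $b>c_\kappa\operatorname{tr}H$. For $Y=(x,z)$ with $|x|\le2r^{-1/2}$ and $z$ bounded, and for $0\le i\le T$, Taylor's formula gives
$$\frac{\varphi(Y,(k-i)r^2)-\varphi(X,kr^2)}{r|\nabla\varphi|}=-z+\frac r2x\cdot Hx-bri+o(1).\tag{13}$$
This remains true after rounding the origin and the rotation to fixed $r^2$-nets of $\mathbb T^d$ and $O(d)$.

Choose rational $\eta>0$, $H'$ and $v$ with
$$H'\ge H+4\eta I,\qquad c_\kappa\operatorname{tr}H'\le v\le b-2\eta.$$
By compactness, finitely many triples suffice for $\mathcal K$. Let $\zeta$ be a fixed smooth cutoff, equal to $1$ on $B_2$ and supported in $B_3$. Apply Proposition 3 to the coordinate box, with opposite lateral faces identified, and to
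$$q(x)=\zeta(\sqrt r\,x)\frac r2x\cdot H'x-\eta-vr(T-1).$$
Almost surely, for each rational triple, the barriers exist in all frames of the net for all large $N$.

The point $Y_0=X$ lies above $h_{T-1}$. Suppose that $Y_i$ lies on or above $h_{T-1-i}$ and that $u^{k-i}(Y_i)\ge u^k(X)$. At least half of its stencil points satisfy $u^{k-i-1}\ge u^k(X)$. If $|x|<r^{-1/2}$ and $z$ is bounded, more than half lie on or above $h_{T-2-i}$. Choose $Y_{i+1}$ with both properties.

Stop when $k-i=k_0$, or $i=T-1$, or $|x|\ge r^{-1/2}$, or $z$ exceeds a large constant. In the last case (13) is negative. In the two middle cases it is at most
$$\eta-2\eta r|x|^2-2\eta ri+o(1)<0.\qquad∎$$

We now use the half-relaxed limits of Barles and Souganidis [9]. Let $\overline u(x,t)$ be the upper limit of $u^k(X)$ as $N\to\infty$ and $(X,kr^2)\to(x,t)$.

By [10, Proposition 2.2], to show that $\overline u$ is a subsolution it suffices to check two cases at a strict local maximum of $\overline u-\varphi$ with $t>0$. If $\nabla\varphi\ne0$, the usual inequality must hold. If $\nabla\varphi=0$ and $\nabla^2\varphi=0$, we need $\partial_t\varphi\le0$.

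Suppose the first case fails. Along a subsequence, the maximizers of $u^k(X)-\varphi(X,kr^2)$ in a fixed small neighbourhood converge to the maximum point. Lemma 4 with $k_0=0$ gives a larger value in that neighbourhood, a contradiction.

For the second case, we claim that for small $\rho$ and $t_1>0$,
$$\overline u(x_0,t_1+\rho^2)\le\max_{\overline B_{4\rho}(x_0)}\overline u(\cdot,t_1).\tag{14}$$
Let $a$ exceed the right side and put $k_0=\lfloor t_1/r^2\rfloor$. For large $N$ we have $u^{k_0}<a$ in $\overline B_{4\rho}(x_0)$. Suppose $\{u^k\ge a\}$ first meets $B_{2\rho}(x_0)$ at a step $k_1>k_0$ with $k_1r^2\le t_1+2\rho^2$.

Put $\psi=|x-x_0|^2+2(t-t_1)$. This is a strict supersolution away from $x_0$, since $2mc_\kappa\le1$. Minimize $\psi(X,kr^2)$ over
$$k_0\le k\le k_1,\qquad X\in P\cap\overline B_{4\rho}(x_0),\qquad u^k(X)\ge a.$$
The minimum is at most $8\rho^2$, and $\{u^k\ge a\}$ advances by at most $r$ per step. So the minimizer satisfies $\rho\le|X-x_0|\le3\rho$. Lemma 4 now contradicts either minimality or the bound on $u^{k_0}$. This proves (14).

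At a maximum point $(x_0,t_0)$ where $\nabla\varphi=0$ and $\nabla^2\varphi=0$, apply (14) with $t_1=t_0-\rho^2$. It gives $0\le-\rho^2\partial_t\varphi+o(\rho^2)$, as required. The same argument with $k_0=0$ gives $\overline u(x_0,0)\le\max_{\overline B_{4\rho}(x_0)}g$, and hence $\overline u(\cdot,0)\le g$.

The sequence $-u^k$ is also an orbit of the filter. Hence the lower limit $\underline u$ is a supersolution with $\underline u(\cdot,0)\ge g$. The comparison principle for bounded semicontinuous sub- and supersolutions [11] yields $\overline u\le u\le\underline u$. This is uniform convergence. ∎

## 5. Cohesive sets and freezing

From now on $\kappa=0$, and the notation of Sections 3–4 is no longer used. Join distinct sample points at distance less than $r$ by an edge.

Following [14], call $S\subset P$ *cohesive* if each of its vertices has at least half of its neighbours in $S$. A vertex belongs to its own stencil, so $S$ then holds a strict majority there. By induction,
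$$\min_Sg\le u^k(x)\le\max_Sg\qquad(x\in S,\ k\ge0).\tag{15}$$

To *peel* a set, repeatedly delete one vertex having more neighbours outside the set than inside. The final set is cohesive. Each deletion lowers the number of edges leaving the set by at least one. This is the classical energy argument for threshold networks; compare [13].

**Proof of Theorem 2(a).** Let $g'$ be Lipschitz with $\|g-g'\|_\infty\le\varepsilon$. If $u^k(x)+\varepsilon<a\le g'(x)$ for some $k$, then (15) shows that $x$ is deleted when $\{g'\ge a\}$ is peeled. Integrate over $a$, and argue in the same way for sublevel sets. This gives
$$\sum_{x\in P}\sup_k|u^k(x)-g(x)|\le2\varepsilon\,\#P+2\sum_{\text{edges }xy}|g'(x)-g'(y)|.$$
W.o.p. $\#P\le2N$ and all degrees are at most $C(n+\Lambda)$. After division by $N$, the last term is at most $C\operatorname{Lip}(g')(Nr^{d+1}+r\Lambda)\to0$. ∎

In case (b) we may assume $n\ge N^{1/4}$, since otherwise $Nr^3\le N^{-1/8}$ and (a) applies. Dilate by $1/r$. Fix a power of two $T\in[\Lambda^3,2\Lambda^3)$, and put
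$$s=1/T,\qquad W=T^{32},\qquad A=W^{12}.$$
A point $(x_1,x_2)$ has *time* $t=n^{-1/3}x_1$ and *height* $z=x_2$. Distances, widths and slopes always refer to $(x_1,x_2)$. For a function $\gamma(t)$, let $H_\gamma$ be the set of sample points with $z<\gamma(t)$. Let $\gamma_0(t)=(A-|t|)_+$.

**Proposition 5.** W.o.p. there is a set $S_\infty$ with $H_0\subset S_\infty\subset H_{\gamma_0}$ that contains $P\cap B_5(0)$, and such that every vertex of $S_\infty\setminus H_0$ has at least half of its neighbours in $S_\infty$.

**Proof of Theorem 2(b).** For large $C_*$,
$$r(An^{1/3})^2=A^2(Nr^{7/2})^{2/3}\to0.$$
Fix a small $\rho>0$ and a disc $D$ of dilated radius $\rho/r$. Place frames at spacing at most $1$ on the concentric circle of radius $\rho/r-1$, with their height axes pointing outwards. Apply Proposition 5 in each frame. By the displayed limit, the part of $\{z<0\}$ within distance $5$ of the tent $\{0\le z<\gamma_0\}$ lies in $D$.

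The union of $P\cap D$ and all the sets $S_\infty\setminus H_0$ is cohesive. Indeed, each vertex of $S_\infty\setminus H_0$ keeps its neighbours in $S_\infty$. Each neighbour of a vertex of $D$ lies in $D$ or in one of the discs $B_5(0)$, and so belongs to the union.

The union lies in the concentric disc of twice the radius. Cover the torus by finitely many discs $D$, apply (15), and let $\rho\to0$. ∎

## 6. Proof of Proposition 5

We peel the tent. If it collapses, the order of deletion yields a nearly optimal path through every point of some rectangle. Such paths can then be followed without looking ahead in time. A martingale estimate shows that this is extremely unlikely.

The statement is local, so we work on the cylinder $t\in\mathbb R/4A\mathbb Z$, $|z|\le3A$. Write $X\lesssim Y$ if $X\le\Lambda^CY$; in particular $A\lesssim1$. The *mass* of a set of vertices is its cardinality divided by $n$. By (3), w.o.p.:

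**(G)** Every intersection of a unit disc with at most four half-planes has mass equal to its area up to $O(\Lambda n^{-1/2})$.

### 6.1 The cost of a path

A *path* is a continuous piecewise affine function $\gamma(t)$, on an interval $I$ or on the whole circle, with $|\gamma|\le2A$. We require slopes at most $n^{-1/10}$ in absolute value, and horizontal distance at least $1$ between corners.

Let $\operatorname{cr}(\gamma)$ be $n^{-5/3}$ times the number of crossings of $\gamma$ by edges, drawn as straight segments. Degenerate positions are resolved by shifting all curves infinitesimally down, and by a much smaller amount sideways.

Let $k(v)$ be the area of $\{y\in B_1:y_2>|v|\}$. This function is Lipschitz, and $\frac12\int k=\frac23$. Define
$$Q(\gamma)=\int_I\dot\gamma^2dt,\qquad V(\gamma)=n^{1/3}\mu\big(1_I(t)\,k(z-\gamma(t))\big),\qquad \mathcal C(\gamma)=\tfrac13Q(\gamma)+V(\gamma).$$
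Note that $\mathcal C(\gamma)$ depends only on sample points with time in $I$.

**Lemma 6.** W.o.p. the following hold for all paths. In (b)–(d), the endpoints of $I$ lie in $s\mathbb Z$.

(a) $\operatorname{cr}(\gamma)=\frac23n^{2/3}|I|+\mathcal C(\gamma)+O\big(n^{-c}(1+Q(\gamma))\big)$.

(b) For affine $\gamma,\gamma'$,
$$|V(\gamma)|\le\Lambda\sqrt{|I|},\qquad |V(\gamma)-V(\gamma')|\le\Lambda\sqrt{|I|}\,\|\gamma-\gamma'\|_\infty+n^{-2}.$$

(c) If $|I|\le1$ and $\bar\gamma$ is the chord of $\gamma$, then
$$\mathcal C(\gamma)\ge\mathcal C(\bar\gamma)+\tfrac16\big(Q(\gamma)-Q(\bar\gamma)\big)-C\Lambda^2|I|^2.$$

(d) If $|I|=T$ and $\bar\gamma$ is affine with $|\bar\gamma|\le A$, there is a path $\gamma$ with the same endpoints such that $\|\gamma-\bar\gamma\|_\infty\le4$, $Q(\gamma)\le Q(\bar\gamma)+T$ and $\mathcal C(\gamma)\le\frac13Q(\bar\gamma)-c_0T$. Here $c_0>0$ is absolute.

**Proof.** (a) Cut $\gamma$ into $\lesssim n^{1/3}$ segments of length at most $1$. The crossing count of each is a Poisson U-statistic of order two. Its second-order Wiener–Itô term has $L^p$ norm at most $C_pn$, by the moment formula [16, Chapter 12]. So this term is at most $n^{11/10}$ w.o.p.

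Rounding a segment to a net affects only edges that end very near it or pass very near one of its ends. There are $O(\Lambda n)$ such edges. Hence, uniformly in $\gamma$,
$$\operatorname{cr}(\gamma)=n^{1/3}\big(\tfrac23\operatorname{length}(\gamma)+\mu(k_\gamma)\big)+O(n^{-c}),\qquad k_\gamma(x)=\int_{B_1(x)}\#([x,y]\cap\gamma)\,dy.$$
The length term equals $\frac23n^{2/3}|I|+\frac13Q\,(1+O(n^{-1/5}))$.

Consider a vertical strip of width $1$, away from the ends, near which the slopes are at most $\vartheta$. There $k_\gamma=k(z-\gamma(t))+O(\vartheta)$, because an edge steeper than $\vartheta$ crosses at most once. Locally $\gamma$ has boundedly many parameters. So (3) bounds the integral of the difference against $\mu$ by $C\Lambda(\vartheta n^{-1/2}+1/n)$. Each end contributes $O(\Lambda n^{-1/2})$. The values of $\vartheta$ sum to at most $C(1+\sqrt{AQ})$. This proves (a).

(b) This follows from (3). It also holds for all intervals obtained from those in the statement by repeated bisection, down to length $1/(2n)$.

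(c) Interpolate $\gamma$ at successive midpoints until the intervals have length at most $1/n$. A midpoint displacement $\delta$ on an interval of length $\ell$ increases $Q$ by $4\delta^2/\ell$. By (b), it changes $V$ by at most
$$2\Lambda\sqrt\ell\,\delta+2n^{-2}\le\tfrac16\cdot4\delta^2/\ell+C\Lambda^2\ell^2.$$
The increments of $Q$ sum to at most $Q(\gamma)-Q(\bar\gamma)$, and the values $\ell^2$ sum to at most $2|I|^2$. The last interpolant differs from $\gamma$ only on $O(n^{1/3})$ intervals containing corners. Their widths and the differences are at most $n^{-2/3}$. By (G), the remaining error in $V$ is $\lesssim n^{-1/2}$.

(d) Divide $I$ into pieces of length $b$, a large constant power of two. On each piece, add or subtract a symmetric tent of height $4$, whichever gives the smaller value $V^\pm$. This increases $Q$ by $64/b$ per piece.

The variables $V^\pm$ are centred. Their difference has variance at least $cb$, since the two kernels have disjoint supports over half of the piece. Its fourth moment is at most $Cb^2$. Therefore
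$$\mathbb E\min(V^+,V^-)=-\tfrac12\mathbb E|V^+-V^-|\le-c\sqrt b.$$
Choose $b$ with $64/(3b)-c\sqrt b\le-1$. The pieces are independent and have bounded exponential moments. So the claim fails with probability at most $e^{-cT}$ for each $\bar\gamma$. A net completes the proof. ∎

We work on the event where (G) and Lemma 6 hold. By (b) and (c), paths with end times in $s\mathbb Z$, and closed paths, satisfy
$$\mathcal C(\gamma)\ge\tfrac16Q(\gamma)-C\Lambda^2(1+|I|).\tag{16}$$

### 6.2 Sets with a small cut

Let $E(S)$ be $n^{-5/3}$ times the number of edges leaving $S$, and put $E_0=\frac83An^{2/3}$.

We use a discrete form of nonlocal calibrations [15]. For an antisymmetric function $\phi$ on edges with $|\phi|\le1$, put
$$\operatorname{div}\phi(x)=\frac1n\sum_{y\sim x}\phi(x,y),\qquad D_\phi(S)=n^{-5/3}\sum_{x\in S,\ y\notin S,\ x\sim y}(1-\phi(x,y))\ge0.$$
Summation by parts gives
$$\big(E-D_\phi\big)(S)-\big(E-D_\phi\big)(S')=n^{-2/3}\sum_x(1_S-1_{S'})(x)\operatorname{div}\phi(x).\tag{17}$$

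For a closed path $\gamma$, let $\phi^\gamma(x,y)$ be the sign of the increment of $z-\gamma(t)$ from $x$ to $y$. Then $D_{\phi^\gamma}(H_\gamma)=0$. Moreover,
$$0\le\operatorname{cr}(\gamma)-E(H_\gamma)\lesssim n^{1/3}\sum_{\text{sides}}(\text{slope}^2+1/n),\qquad D_{\phi^0}(H_\gamma)\le CQ(\gamma)+1.\tag{18}$$
The first quantity counts edges crossing twice near a corner. The second counts edges with $\gamma(t(y))\le y_2<x_2<\gamma(t(x))$. In each case both endpoints lie in a rectangle of bounded width and of height $C$ times the local slope, so (G) gives (18).

**Lemma 7.** Let $H_0\subset S\subset H_A$. Then $E(S)\ge E_0-C\Lambda^2A$. If $E(S)\le E_0+A$, there is a closed path $\gamma\ge-1$ with these properties.

(i) $Q(\gamma)\le C\Lambda^2A$, and all slopes are $\lesssim n^{-1/6}$.

(ii) For every $t$ there is a number $h$, with $|h-\gamma(t)|\lesssim n^{-1/8}$, such that $S\triangle H_h$ has mass $\lesssim n^{-1/6}$ in the vertical strip of width $2$ centred at time $t$.

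(iii) $S\triangle H_\gamma$ has mass $\lesssim n^{1/12}$, and
$$\operatorname{cr}(\gamma)-E(H_\gamma)+n^{-2/3}\sum_{x\in S\triangle H_\gamma}|\operatorname{div}\phi^\gamma(x)|\lesssim n^{-1/12}.$$

**Proof.** We may assume $E(S)\le E_0+A$. Put $e=1+D_{\phi^0}(S)$. By (G), $|\operatorname{div}\phi^0|\lesssim n^{-1/2}$ on $H_A\setminus H_0$. Also $|E(H_0)-E_0|\le A$ by Lemma 6. So (17) gives the preliminary bound $e\lesssim n^{1/6}$.

*Local heights.* Divide the cylinder into vertical strips of equal width in $[1/5,1/4]$. A *column* is the union of two consecutive strips. Let $n^2e_j$ count the edges within column $j$ with $x\in S$, $y\notin S$ and $y_2<x_2$. Put $d_j=\sqrt{e_j}+n^{-1/2}$. Then
$$\sum_jd_j^2\lesssim n^{-1/3}e\lesssim n^{-1/6}.$$

Call $h$ *full* if $S$ has mass at least $d_j$ at heights $[h,h+\frac14)$ in column $j$. All those vertices are adjacent to all vertices at heights $[h-\frac14,h)$ in the column. So $S^c$ has mass at most $e_j/d_j\le d_j$ in the lower rectangle. For $h\ge0$, (G) then shows that $h-\frac14$ is full.

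Let $h_j\in[-1,A]$ be the largest full height. Iterating downwards, and using maximality upwards, shows that $S\triangle H_{h_j}$ has mass at most $CAd_j\lesssim d_j$ in the column. Since consecutive columns overlap, (G) gives $|h_j-h_{j+1}|\lesssim d_j+d_{j+1}$.

*The path.* Divide the circle into intervals of equal width $L\asymp n^{1/12}$. In the middle third of each, choose a column $j$ minimizing $\sum_{|i-j|\le20}d_i^2$. These minima sum to $\lesssim n^{-1/3}e/L$. Let $\gamma$ interpolate the heights $h_j$ at the centres of the chosen columns.

Let $e_*$ be the sum of $d_i^2$ along one side. By Cauchy–Schwarz, its slope is $\lesssim\sqrt{e_*/L}$, and $|h_i-\gamma|\lesssim\sqrt{Le_*}$ along it. Thus $\gamma$ is a path, $Q(\gamma)\lesssim e$, and $S\triangle H_\gamma$ has mass
$$\lesssim\sum_{\text{sides}}L^{3/2}\sqrt{e_*}\lesssim L\sqrt e.$$

At horizontal distance more than $1$ from the corners, $|\operatorname{div}\phi^\gamma|\lesssim n^{-1/2}$ by (G). Within distance $1$ of a corner, both $|\operatorname{div}\phi^\gamma|$ and the mass of $S\triangle H_\gamma$ are $\lesssim$ the adjacent absolute slopes plus the square root of the minimized sum. With (18), this gives
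$$\operatorname{cr}(\gamma)-E(H_\gamma)+n^{-2/3}\sum_{S\triangle H_\gamma}\big(|\operatorname{div}\phi^\gamma|+|\operatorname{div}\phi^0|\big)\lesssim n^{-1/6}L\sqrt e+e/L\lesssim n^{-1/12}e.$$

*Closing the estimate.* Apply (17) to $S$ and $H_\gamma$, with $\phi^\gamma$ and with $\phi^0$. Together with Lemma 6(a), (16) and (18), we obtain
$$E(S)\ge E(H_\gamma)-n^{-c}e,$$
$$E(H_\gamma)\ge E_0+\tfrac16Q(\gamma)-C\Lambda^2A-n^{-c}e,$$
$$e\le E(S)-E(H_\gamma)+CQ(\gamma)+2+n^{-c}e.$$
The first two inequalities give $Q(\gamma)\le C\Lambda^2A+Cn^{-c}e$. The last two then give $e\le C\Lambda^2A$. All assertions follow. ∎

### 6.3 Consequences of a collapse

By Lemma 6 and (18), $S_0=H_{\gamma_0}$ satisfies $E(S_0)\le E_0+A$. The same holds for $S_0\cap H_h$ for integers $0\le h\le A$.

Peel $S_0$, never deleting vertices of $H_0$, and let $S_\infty$ be the final set. Lemma 7 applies to every intermediate set. **Suppose that a vertex of $B_5(0)$ is deleted.** We must show that this has negligible probability.

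Give each deleted vertex its deletion index $\tau$. Put $\tau=0$ outside $S_0$, and give $S_\infty$ one common larger value. Define
$$\phi(x,y)=\operatorname{sign}(\tau(x)-\tau(y)).$$
Then $D_\phi(S)=0$ for every intermediate set $S$, and $\operatorname{div}\phi>0$ at every deleted vertex. By (17),
$$n^{-2/3}\sum_{x\text{ deleted}}\operatorname{div}\phi(x)=E(S_0)-E(S_\infty)\le C\Lambda^2A.\tag{19}$$

For an intermediate set $S$ with path $\gamma$, Lemma 7(ii) has the following consequence.

**(O)** No vertex with $z\le\gamma(t)-2$ has yet been deleted. Every vertex of $S$ with $z\ge\gamma(t)+2$ is deleted later, and has $\operatorname{div}\phi\ge1$.

Indeed, up to mass $o(1)$, all neighbours lie in $S$ in the first case and outside $S$ in the second.

The path of $S_\infty$ is therefore at most $7$ somewhere near $t=0$. By Lemma 7(i), it is at most $A/5$ for $|t|\le2cA/\Lambda^2$, for a small $c$. By (O), every vertex within distance $1$ of
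$$\mathcal B=\{|t|\le cA/\Lambda^2,\ A/4\le z\le A/2\}$$
is deleted.

*A stream function.* The *flux* through an oriented polygonal curve is $n^{-5/3}\sum\phi(x,y)$, summed over crossings, with each edge directed from the right of the curve to its left. For a path, oriented by increasing time, put
$$\operatorname{def}(\gamma)=\operatorname{cr}(\gamma)-\operatorname{flux}(\gamma).$$
This *deficit* is nonnegative and additive along paths.

For an integer $h\in[A/4,A/2]$, let $R=S_\infty\cup(S_0\cap H_h)$. The line $z=h$ in $\mathcal B$ has deficit at most $D_\phi(R)$. By (17), submodularity of cuts and Lemma 7,
$$D_\phi(R)\le E(R)-E(S_\infty)\le E(S_0\cap H_h)-E(S_\infty\cap H_h)\le C\Lambda^2A.\tag{20}$$

Pack $\mathcal B$ with integer translates of $[-2W,2W]\times[-W^8,W^8]$, in the coordinates $(t,z)$. There are at least $cW^4$ rows, each with at least $cA/(\Lambda^2W)$ rectangles. By (19), (20) and Markov's inequality, some rectangle $\mathcal R$ satisfies
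$$n^{-2/3}\sum_{x\in\mathcal R}\operatorname{div}\phi(x)\le1/W,\qquad \operatorname{def}(\text{horizontal midline})\le C\Lambda^4W.\tag{21}$$
From now on, measure $(t,z)$ from its centre.

For $a=(t,z)\in\mathcal R$, let $\Psi(a)$ be the flux through the segment from the centre to $a$, minus $\frac23n^{2/3}t$. The flux through a closed polygon is, up to sign, $n^{-2/3}\sum_x\operatorname{wind}(x)\operatorname{div}\phi(x)$. A path closed up by two segments has winding numbers at most $3$ in absolute value. Thus every path in $\mathcal R$ from $a$ to $a'$ with $Q\le A^2$ satisfies
$$\Psi(a')-\Psi(a)=\mathcal C(\gamma)-\operatorname{def}(\gamma)+O(1/W).\tag{22}$$
Apply this to the two halves of the midline, and to the segments joining $(\pm2W,0)$ to $(t,z)$. We get
$$|\Psi(t,z)|\le C\Lambda^4W+z^2/W\qquad(t\in s\mathbb Z,\ |t|\le W).\tag{23}$$

**Lemma 8.** If $|t_0|\le W$ and $|z_0|\le4W$, there is a path $\gamma$ in $\mathcal R$ over $[-W,W]$ with
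$$|\gamma(t_0)-z_0|\le n^{-1/9},\qquad Q(\gamma)\le C\Lambda^2A,\qquad \operatorname{def}(\gamma)\le C/W.$$

We call such a path *saturated*.

**Proof.** By (G), deleting one vertex changes the height $h$ of Lemma 7(ii), at time $t_0$, by $\lesssim n^{-1/6}$. This height starts above $\mathcal B$ and ends below it. Hence some intermediate set $S$ has a path $\gamma$ with $|\gamma(t_0)-z_0|\le n^{-1/9}$. By Lemma 7(i), $|\gamma|\le W^7$ on $[-2W,2W]$. It remains to bound the deficit.

Put $\theta=\phi^\gamma-\phi$ and $w(x)=n^{-1}\sum_{y\sim x}|\theta(x,y)|$. For every deleted vertex,
$$w(x)\le\operatorname{div}\phi(x)+\Lambda^Cn^{-1/6}.\tag{24}$$
To see this, apply Lemma 7(ii) to the set just after $x$ is deleted. It shows that $\phi(x,\cdot)-\phi^0(x,\cdot)$ has one sign outside a set of mass $\lesssim n^{-1/6}$. Its normalized sum is $\operatorname{div}\phi(x)+O(\Lambda n^{-1/2})$. Finally, $\phi^\gamma(x,\cdot)$ and $\phi^0(x,\cdot)$ differ on mass $\lesssim n^{-1/6}$, by the slope bound and (G).

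Let $\zeta=1_{\mathcal R}\zeta_0(t)$, where $\zeta_0$ is $1$-Lipschitz, equals $1$ for $|t|\le W+1$, and vanishes for $|t|\ge W+2$. Put $G=1_{H_\gamma}-1_S$, and write $\nabla f=f(x)-f(y)$. On each edge,
$$\theta\nabla G=\big(|\nabla1_{H_\gamma}|-\phi\nabla1_{H_\gamma}\big)+\big(|\nabla1_S|-\phi^\gamma\nabla1_S\big).$$
Both brackets are nonnegative. For an edge crossing $\gamma$ once, the first is $n^{5/3}$ times its contribution to the deficit. Edges crossing twice contribute $O(n^{-c})$ in total, by Lemma 7(iii).

With $\underline\zeta=\min\{\zeta(x),\zeta(y)\}$, we have
$$\nabla(\zeta G)=\underline\zeta\,\nabla G+(\zeta(x)-\underline\zeta)G(x)-(\zeta(y)-\underline\zeta)G(y).$$
Multiply by $\theta$ and sum by parts. This gives
$$\operatorname{def}(\gamma|_{[-W,W]})\le n^{-c}+n^{-2/3}\sum_{\substack{x\in S\triangle H_\gamma\\ \zeta(x)>0}}\Big(\operatorname{div}\phi(x)+|\operatorname{div}\phi^\gamma(x)|+w(x)\max_{y\sim x}|\nabla\zeta|\Big).$$
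The first two terms are controlled by (21) and Lemma 7(iii).

For the third term, consider first the vertices with $|z-\gamma(t)|\ge2$. There $w\le2\operatorname{div}\phi$ by (O) and (24), so (21) applies. At the other vertices, $|\nabla\zeta|\le n^{-1/3}$. By (24) and Lemma 7(iii), they contribute at most
$$1/W+\Lambda^Cn^{1/3}\,n^{1/12}\,n^{-1/6}\,n^{-1/3}\le2/W.\qquad∎$$

### 6.4 The martingale estimate

Put $\beta=\Lambda^2s^2$, so that $\beta\ge1/W$. All times below lie in $s\mathbb Z$. If $\gamma$ is saturated and $\bar\gamma$ is its chord over $[t,t+s]$, then Lemma 6(c) and (22) give
$$\mathcal C(\bar\gamma)\le\Psi(t+s,\gamma(t+s))-\Psi(t,\gamma(t))+C\beta.\tag{25}$$

*Step 1: few initial profiles are possible.* Let $|t|\le W/2$, and let $\gamma$ be saturated. Let $p^-$ and $p^+$ be the $t$-derivatives of its chords over $[t-s,t]$ and $[t,t+s]$. Move their common endpoint vertically by $y$, where $|y|\le2s^2$. Comparing (22) for the new segments with (25), and using Lemma 6(b), gives
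$$\tfrac23p^+y-C\beta\le\Psi(t,\gamma(t)+y)-\Psi(t,\gamma(t))\le\tfrac23p^-y+C\beta.$$
Taking $y=\pm2s^2$ shows that $|p^+-p^-|s^2\le C\beta$.

By Lemma 8, on every interval of length $s^2$ in $[-4W,4W]$, the function $\Psi(t,\cdot)$ is therefore within $C\beta$ of an affine function with derivative bounded by $A$. This has two consequences.

First, changing $z$ by $O(n^{-1/9})$ in this range changes $\Psi(t,z)$ by at most $C\beta$.

Second, on $[-3W,3W]$, the function $\Psi(0,\cdot)$ is within $C\beta$ of a piecewise affine function $f_0$ with nodes in $s^2\mathbb Z$ and nodal values in $\beta\mathbb Z\cap[-A,A]$. There are at most $\exp(\Lambda^7W)$ such functions.

*Step 2: the past determines $\Psi$.* For $0<t\le W^{3/4}$ and $|z|\le2W$, use the Lax–Oleinik formula
$$f(t,z)=\inf_\gamma\{f_0(\gamma(0))+\mathcal C(\gamma)\}.$$
The infimum is over paths in $\mathcal R$ on $[0,t]$ with $Q\le A^2$, $|\gamma(0)|\le3W$ and $|\gamma(t)-z|\le n^{-1/9}$. For fixed $\mathcal R$ and $f_0$, the function $f(t,\cdot)$ depends only on sample points with time in $[0,t]$.

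By (22) and Step 1, $f\ge\Psi-C\beta$. Conversely, take the saturated path of Lemma 8 for $(t,z)$. By (16), (22) and (23),
$$\frac{(\gamma(t)-\gamma(0))^2}{6W^{3/4}}\le C\Lambda^4W+\frac{\gamma(0)^2}W.$$
Thus $|\gamma(t)-\gamma(0)|\le C\Lambda^2W^{7/8}\le W/2$, and this path is admissible in the infimum. By (22),
$$|f-\Psi|\le C\beta.\tag{26}$$

*Step 3: paths that do not look ahead.* Put $H=W^{5/8}$. Tile $[0,W^{3/4}]\times[-W,W]$ by boxes of duration $T$ and height $H$. In each box, construct points $a_i=(t_i,z_i)$ for $0\le i\le T^2$ as follows.

Start at the midpoint $a_0$ of the left side. Given $a_i$, choose $a_{i+1}$ to minimize
$$\mathcal C([a_i,a])-f(a)$$
over points $a$ with time $t_i+s$ and height in $n^{-1}\mathbb Z\cap[z_0-H/10,z_0+H/10]$. Break ties by height. For fixed $\mathcal R$ and $f_0$, this construction is defined for every sample, and $a_i$ depends only on points with time in $[0,t_i]$.

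On the event under consideration, we claim that
$$\mathcal C([a_i,a_{i+1}])\le\Psi(a_{i+1})-\Psi(a_i)+C\beta.\tag{27}$$
Suppose this holds for the earlier steps. Sum those inequalities and use (23), Lemma 6(b) and Cauchy–Schwarz. This gives
$$|z_i-z_0|\le C\Lambda^2\sqrt{TW}\le H/30.$$
By (25) and (23), the saturated path for $a_i$ moves by at most $H/30$ during the next step. Rounding its endpoint therefore gives an allowed candidate. By (25) and Step 1, that candidate satisfies (27). By (26), so does the minimizer. The constant does not depend on $i$, so the claim follows.

Let $p_i=(z_{i+1}-z_i)/s$, let $\bar p$ be the average of the $p_i$, and let $V_i=V([a_i,a_{i+1}])$. Sum (27) over the box. Bound the total increment of $\Psi$ by (22), applied to the path of Lemma 6(d). Since $\beta T^2=\Lambda^2$,
$$\frac s3\sum_i(p_i-\bar p)^2+\sum_iV_i\le-c_0T+C\Lambda^2.\tag{28}$$

For $1\le i<T^2$, let $X_i$ be the value of $V$ on the segment of duration $s$ that starts at $a_i$ with the previous derivative $p_{i-1}$. By Lemma 6(b),
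$$X_i\le V_i+\Lambda s^{3/2}|p_i-p_{i-1}|+n^{-2},\qquad |V_0|\le\Lambda.$$
Young's inequality gives
$$\Lambda s^{3/2}\sum_i|p_i-p_{i-1}|\le\frac s3\sum_i(p_i-\bar p)^2+3\Lambda^2.$$
Since $T\ge\Lambda^3$, (28) implies $\sum_iX_i\le-c_0T/2$ in every box. The durations of all boxes add up to $2W^{9/8}$. Hence
$$\sum_{\text{boxes}}\sum_iX_i\le-c_0W^{9/8}.\tag{29}$$

*Step 4: the union bound.* Fix $\mathcal R$ and $f_0$, and consider the unconditioned Poisson process. The segment defining $X_i$ is determined by points with time in $[0,t_i]$. Its noise comes from times in $(t_i,t_i+s]$. The segment stays within $3H/10$ of the midline of its box, so simultaneous terms use disjoint regions.

By (2), conditionally on the past these terms are independent, and
$$\mathbb E[e^{-\theta X_i}\mid\text{past}]\le e^{C\theta^2s}\qquad(0\le\theta\le1).$$
Iterating, and taking $\theta$ to be a small constant, shows that (29) has probability at most $\exp(-cW^{9/8})$.

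There are at most $A^2$ choices of $\mathcal R$ and $\exp(\Lambda^7W)$ choices of $f_0$. Since $W^{1/8}\ge\Lambda^{12}$, the probability that (29) holds for some choice is at most $e^{-W}$.

Thus w.o.p. no vertex of $B_5(0)$ is deleted. This proves Proposition 5 and completes the proof of Theorem 2. ∎
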